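\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Saturation of charge qubit decoherence in a lossy cavity:\\
the quasi normal mode approach with the full Josephson nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the decoherence factor of a charge qubit in a lossy cavity without expanding the Josephson cosine. For a coherent cavity field at zero temperature we give a closed formula and bound its deviation from the exact evolution, which includes all counter-rotating terms and non-resonant modes. The bound vanishes at large quality factor, uniformly in the photon number and up to exponentially long times. In contrast to the dispersive theory, the decoherence saturates as the photon number grows. For a high quality factor and a small zero-point phase $\phi_0$, the minimum of the decoherence factor over photon numbers and times is $\exp[-c_*(E_J\phi_0\cos\phi_c/\hbar\gamma)^2]$ with $c_*\approx4.37$, where $\gamma$ is the cavity decay rate and $\phi_c$ the flux bias.
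\end{abstract}

\maketitle

\section{introduction}

A qubit loses its coherence when its surroundings acquire a record of its state. For a Josephson junction qubit in a microwave cavity, this record is carried by the photons that leak out. The same process is used for readout, so its dependence on the photon number matters both for storing and for measuring quantum information.

Gao, Wang and Sun \cite{Gao} studied this process for a charge qubit whose dc-SQUID is threaded by the flux of a lossy cavity. They described the field by a quasi normal mode \cite{Lang}, expanded the Josephson energy to second order and made the rotating wave approximation (RWA). For a coherent state $|\alpha\rangle$ they found the decoherence factor
\begin{equation}
D(t)=\exp\left[-|\alpha|^2\left(1-e^{-\gamma t}\cos\delta t\right)\right],
\label{old}
\end{equation}
where $\delta$ is the shift of the qubit frequency per photon. The master equation with a shift linear in the photon number was later solved for any $\delta/\gamma$ \cite{Gambetta}, and also for thermal photons \cite{Clerk}. For a freely decaying field, this dispersive theory leaves a coherence that is exponentially small in $|\alpha|^2$. Nonlinear corrections have been treated by keeping further terms in the photon number \cite{Boissonneault,Hu} or by linearizing about a driven state \cite{Laflamme}.

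Several ingredients for going further are known. The RWA of the whole cosine is a Laguerre polynomial \cite{Gramich,Cohen}, and master equations without gain can be solved recursively \cite{Torres}. A strong drive suppresses the Josephson energy \cite{Deve}, and a saturation of the qubit linewidth at high power was suggested heuristically in Ref.~\cite{Gambetta}. However, the RWA itself needs justification at large photon number. Rigorous error bounds exist for Markovian open systems \cite{Burgarth26} and for the Rabi model \cite{Burgarth24}, where they grow with photon number and time.

In this paper we keep the whole cosine and the whole mode continuum. We prove that a closed formula describes this Hamiltonian model, with an error that does not grow with the photon number. We then show that the exponential law in $|\alpha|^2$ fails. The coherence has a positive floor, whose value and worst-case photon number we determine. To our knowledge, the error bounds (\ref{explicit}) and (\ref{uniform}) and the floors (\ref{floor}) and (\ref{central}) are new.

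Section II defines the model, and Sec.~III solves it in the RWA. In Secs.~IV and V we bound the difference between this solution and the exact one. The saturation of decoherence is derived in Sec.~VI.

\section{Model: charge qubit coupled to a damped quasi mode}

We set $\hbar=1$ and bias the gate at the degeneracy point $n_g=1/2$. Neglecting the screening current as in Ref.~\cite{Gao}, we have
\begin{equation}
H=\int_0^\infty d\nu\,\nu\,a_\nu^\dagger a_\nu-E_J\cos(\phi_c+\phi_q)\,\sigma_x,\qquad
\phi_q=\phi_0\int_0^\infty d\nu\sqrt{\rho(\nu)}\,(a_\nu+a_\nu^\dagger).
\label{H}
\end{equation}
Here $E_J$ is the Josephson energy and $a_\nu$ are the modes of the universe. Reference~\cite{Gao} lists the resonant mode separately from this continuum. Here it is the collective mode of the continuum and appears as a peak of $\rho$. We take the line shape of an oscillator with Ohmic friction,
\begin{equation}
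\rho(\nu)=\ell(\nu)-\ell(-\nu),\qquad \ell(\nu)=\frac{\gamma/2\pi}{(\nu-\omega)^2+\gamma^2/4},
\end{equation}
and define
\begin{equation}
Q=\omega/\gamma,\qquad g=E_J\phi_0,\qquad G=g/\gamma .
\end{equation}
Throughout, $\phi_0\le1$ and $Q\ge100$. The letter $K$ denotes absolute constants, which may change from line to line.

It is convenient to add uncoupled modes of negative frequency, with $\rho=0$ there. For a mode function $f(\nu)$ we write
\[
a(f)=\int d\nu\,f^*a_\nu,\qquad X(f)=a(f)+a^\dagger(f),\qquad w(f)=e^{i\phi_0X(f)} .
\]
The free field is $\phi_q(t)=\phi_0X(h_t)$ with $h_t=e^{i\nu t}\sqrt\rho$. Since $\ell(\nu)-\rho(\nu)=\ell(-|\nu|)$, we have
\begin{equation}
\langle h_t,h_s\rangle=e^{-i\omega(t-s)-\gamma|t-s|/2}-r(t-s),\qquad r(t)=\int d\nu\,\ell(-|\nu|)e^{-i\nu t}.
\label{corr}
\end{equation}
The function $\ell(-|\nu|)$ is even, and it is convex and decreasing for $\nu>0$. By P\'olya's criterion $r(t)\ge0$, so that
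\begin{equation}
\int dt\,|r(t)|=2\pi\ell(0)\le\frac{\gamma}{\omega^2},\qquad r(0)=\frac2\pi\arctan\frac1{2Q}\le\frac1{\pi Q}.
\label{r}
\end{equation}

Because $r$ is real, the field commutator is proportional to $e^{-\gamma|t-s|/2}\sin\omega(t-s)$. A kick generated by $\phi_q(s)$ at a suitable time $s\le0$ therefore turns the vacuum $|0\rangle$ into a coherent state whose free mean field, for $t\ge0$, is exactly $A_t\cos\theta_t$. Here
\begin{equation}
A_t=Ae^{-\gamma t/2},\qquad A=2\phi_0|\alpha|,\qquad\theta_t=\omega t-\arg\alpha ,
\end{equation}
and $|\alpha|^2$ is the mean photon number of the quasi mode. We take this as the initial state of the field.

After removing the displacement and passing to the interaction picture, the field starts in $|0\rangle$. For the two eigenstates of $\sigma_x$ it evolves under $\pm V(t)$, where
\begin{equation}
V(t)=E_J\cos\left[\phi_c+A_t\cos\theta_t+\phi_0X(h_t)\right].
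\label{V}
\end{equation}
If $U_\pm(t)$ are the corresponding evolution operators, the exact decoherence factor is
\begin{equation}
D(t)=\left|\langle0|U_-^\dagger(t)U_+(t)|0\rangle\right| .
\label{D}
\end{equation}
We drop the index $\pm$ in statements that hold for both signs. We measure the distance between unit vectors by
\[
d(\psi,\psi')=\min_\vartheta\|\psi-e^{i\vartheta}\psi'\|=\left(2-2|\langle\psi|\psi'\rangle|\right)^{1/2}.
\]
Moving one of the two field states by a distance $d$ changes $D$ by at most $d$. Neither quantity is affected by c-number terms in the Hamiltonian.

\section{Level shifts induced by the full nonlinear coupling}

We first make the Markov approximation and the RWA, but without expanding the cosine. Let $m_t=e^{-i\theta_t}e^{i\nu t}\sqrt{\ell}$ on the whole frequency axis, so that $\langle m_t,m_s\rangle=e^{-\gamma|t-s|/2}$. Define
\begin{equation}
F(t,\theta,m)=E_J\cos\left[\phi_c+A_t\cos\theta+\phi_0X(e^{i\theta}m)\right].
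\end{equation}
The averaged Hamiltonian is \cite{Gramich,Cohen}
\begin{equation}
\bar V(t)=\int_0^{2\pi}\frac{d\theta}{2\pi}F(t,\theta,m_t)=E_*L_{n_t}(x),\qquad x=\phi_0^2,\qquad E_*=E_Je^{-x/2}\cos\phi_c .
\label{Vbar}
\end{equation}
Here $L_n$ is the Laguerre polynomial, $n_t=b_t^\dagger b_t$ and $b_t=a(m_t)+|\alpha|e^{-\gamma t/2}$. We denote the evolution operators of $\pm\bar V$ by $\bar U_\pm$ and their decoherence factor by $\bar D$.

For $s\le t$, the function $m_t-e^{-\gamma(t-s)/2}m_s$ is orthogonal to all $m_{s'}$ with $s'\le s$. Thus $b_t$ is $e^{-\gamma(t-s)/2}b_s$ plus the annihilation operator of a mode that is still empty at time $s$. This is the usual Markov property of a Lorentzian line \cite{Garraway}. Between operators of times $s$ and earlier, we may therefore replace $z^{n_t}={:}e^{(z-1)b_t^\dagger b_t}{:}$ by $[1+(z-1)e^{-\gamma(t-s)}]^{n_s}$. In other words, each photon survives independently with probability $e^{-\gamma(t-s)}$.

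Applying this rule to the Dyson series, from the latest time backwards, replaces $n_s$ by a classical photon number $N_s=\Pi(|\alpha|^2e^{-\gamma s})$, where $\Pi$ is a Poisson process of unit rate. With $\mathbb E$ denoting its average, we get
\begin{equation}
\bar D(t)=\left|\mathbb E\,e^{-i\Theta}\right|,\qquad\Theta=2E_*\int_0^tL_{N_s}(x)\,ds .
\label{FK}
\end{equation}

To evaluate the average, put
\begin{equation}
\Delta_k=2E_*[1-L_k(x)],\qquad\lambda_k=k\gamma-i\Delta_k .
\end{equation}
Up to a common phase, the average conditioned on $N_0=n$ obeys $\dot u_n=-\lambda_nu_n+n\gamma u_{n-1}$ with $u_n(0)=1$. This is a recursion of the type treated in Ref.~\cite{Torres}. The Laplace transform of $u_n$ is $\sum_{k\le n}(n!/k!)\gamma^{n-k}\prod_{j=k}^n(z+\lambda_j)^{-1}$. Inverting it and averaging over $n$ gives
\begin{equation}
\bar D(t)=e^{-|\alpha|^2}\left|\sum_{n=0}^\infty|\alpha|^{2n}\sum_{0\le k\le j\le n}\frac{\gamma^{n-k}\,e^{-\lambda_jt}}{k!\prod_{i=k,\,i\ne j}^n(\lambda_i-\lambda_j)}\right| .
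\label{closed}
\end{equation}

If the shifts are linearized as $\Delta_k=k\delta$ with $\delta=2E_*\phi_0^2$, then $u_n=u_1^n$, and we recover the dispersive result \cite{Gambetta}
\begin{equation}
\ln\bar D(t)=-|\alpha|^2\,\mathrm{Re}\left[\frac{\delta}{\delta+i\gamma}\left(1-e^{-(\gamma-i\delta)t}\right)\right].
\label{disp}
\end{equation}
Equation~(\ref{old}) is the limit $|\delta|\gg\gamma$ of Eq.~(\ref{disp}).

We shall also need the fluctuations of the level shift. The generating function of the Laguerre polynomials gives $\mathbb E\,L_{\Pi(y)}(x)=J_0(a)$ with $a=2\sqrt{xy}$. Note that $a=A_s$ when $y=|\alpha|^2e^{-\gamma s}$. Expand $L_{\Pi(y)}(x)$ in the Charlier polynomials, which are orthogonal for the Poisson distribution. The first-order term is $[\Pi(y)-y]\,\partial_yJ_0(a)$, and the term of order $k\ge1$ has variance
\begin{equation}
\frac{y^k}{k!}\left[\partial_y^kJ_0(a)\right]^2=\frac{x^k}{k!}J_k(a)^2 .
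\label{charlier}
\end{equation}
We use the bounds $|J_k(a)|\le(a/2)^k/k!$, $|J_k(a)|\le1$ and $|J_k(a)|\le a^{-1/3}$ \cite{Landau}. They show that the standard deviation of $E_*L_{N_s}(x)$ is at most $g\min(A_s/2,A_s^{-1/3})$.

The argument leading to Eq.~(\ref{FK}) also gives $\langle0|\bar U^\dagger(t')\bar U(t)|0\rangle=\mathbb E\exp[\mp iE_*\int_{t'}^tL_{N_s}(x)ds]$ for $t'\le t$. Since $2-2|\mathbb Ee^{iY}|\le\mathrm{Var}\,Y$ for any real random variable $Y$, integrating the standard deviation yields
\begin{equation}
d\left(\bar U(t)|0\rangle,\bar U(t')|0\rangle\right)\le G\min\left(A_{t'},\,6A_t^{-1/3}\right).
\label{quiet}
\end{equation}

\section{effect of counter-rotating terms and non-resonant modes}

We now compare $D$ with $\bar D$. At each time $s$, every Hamiltonian used below is, up to sign, an average of operators $E_J\cos[c+\phi_0X(f_s)]$ with real $c$ and $\|f_s\|\le1$. The Weyl relation $w(f)w(f')=e^{-i\phi_0^2\mathrm{Im}\langle f,f'\rangle}w(f+f')$ and the canonical commutator give
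\begin{align}
\|[w(f)-w(f')]\psi\|&\le\phi_0\|X(f-f')\psi\|+\phi_0^2|\mathrm{Im}\langle f,f'\rangle|\,\|\psi\|,\label{e1}\\
\|X(f)\psi\|&\le\|f\|\,\|\psi\|+2\|a(f)\psi\|.\label{e2}
\end{align}
For any such Hamiltonian $V$, with evolution operator $U$, they also give
\begin{align}
\|[V(s),V(s')]\|&\le2g^2\max|\mathrm{Im}\langle f_s,f_{s'}\rangle|,\label{e3}\\
\|a(f)U(t)|0\rangle\|&\le g\int_0^t\max|\langle f,f_s\rangle|\,ds .\label{e4}
\end{align}
The maxima run over the terms of the average. The last bound follows by commuting $a(f)$ through $U(t)$, since the commutator with one cosine is $-g\langle f,f_s\rangle$ times a sine.

Next, let $Z=\langle0|U_1^\dagger U_2|0\rangle$ be an overlap of two such evolutions, each of duration at most $t$. Let $Z'$ be obtained by replacing the mode functions $f_s$ by $f'_s$. If the inner products $\langle f_s,f_{s'}\rangle$ change by at most $\mu(s,s')$, then
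\begin{equation}
|Z-Z'|\le2g^2\int_0^t\!\!\int_0^t\mu(s,s')\,ds\,ds'+g\phi_0\int_0^t\mu(s,s)\,ds .
\label{compare}
\end{equation}
Related bounds for linear coupling are given in Refs.~\cite{Mascherpa,Liu,Huang}. For the cosine we use the standard method of Gaussian interpolation. Take the mode functions $\sqrt{1-u}\,f_s\oplus\sqrt u\,f'_s$ with $0\le u\le1$, whose inner products are linear in $u$. The Dyson series of the overlap is built from the averages
\[
\langle0|w(\sigma_1f_1)\cdots w(\sigma_nf_n)|0\rangle=\exp\Big[-\phi_0^2\sum_{i<j}\sigma_i\sigma_j\langle f_i,f_j\rangle-\frac{\phi_0^2}2\sum_i\|f_i\|^2\Big],\qquad\sigma_i=\pm1 .
\]
These have modulus at most one, so the series and its $u$ derivative converge absolutely. The derivative singles out either a pair of factors, which become sines, or one factor, which remains a cosine. Summing over all other factors restores the unitary evolutions between the selected ones. We bound the unitaries, sines and cosines by one. The selected times run over two branches of length at most $t$, which gives Eq.~(\ref{compare}).

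We apply this bound by holding the quasi mode function fixed during each period $\tau=2\pi/\omega$. Let $[s]$ be the largest multiple of $\tau$ not exceeding $s$, and introduce two stepwise Hamiltonians,
\begin{equation}
V'(s)=F(s,\theta_s,m_{[s]}),\qquad\bar V'(s)=\int_0^{2\pi}\frac{d\theta}{2\pi}F(s,\theta,m_{[s]}).
\end{equation}
For both replacements $V\to V'$ and $\bar V\to\bar V'$, Eq.~(\ref{corr}) allows
\[
\mu(s,s')=r(s-s')+\left|e^{-\gamma|[s]-[s']|/2}-e^{-\gamma|s-s'|/2}\right| .
\]
The second term vanishes at $s=s'$ and is at most $(e^{\pi/Q}-1)e^{-\gamma|s-s'|/2}$. Using $e^{\pi/Q}-1\le3.2/Q$ and Eq.~(\ref{r}), we find that each replacement changes an overlap by
\begin{equation}
|Z-Z'|\le26\,G(1+G)\,\gamma t/Q .
\label{step}
\end{equation}

It remains to compare the evolutions $U'$ and $\bar U'$ generated by $V'$ and $\bar V'$. The sign of the Hamiltonian plays no role. For $W(s)=\int^sV'$, the identity
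\[
\partial_se^{-iW}=-i\int_0^1du\,e^{-iuW}V'e^{iuW}\,e^{-iW}
\]
shows that $e^{-iW}$ obeys the Schr\"odinger equation up to an error $\|[W,V']\|/2$. By Eq.~(\ref{e3}), dropping the time ordering within one period therefore costs at most $g^2\tau^2/2$ in operator norm. The same holds for $\bar V'$.

Let $W_j$ and $\bar W_j$ be the integrals of $V'$ and $\bar V'$ over the period that starts at $j\tau$. Their difference comes only from the decay of the amplitude during that period:
\begin{align}
W_j-\bar W_j&=\frac{E_Je^{i\phi_c}}{2\omega}\int d\theta\,\kappa_j(\theta)\,w(e^{i\theta}m_{j\tau})+\mathrm{h.c.},\label{W}\\
\kappa_j(\theta_s)&=\frac1\tau\int_{j\tau}^{(j+1)\tau}ds'\left[e^{iA_s\cos\theta_s}-e^{iA_{s'}\cos\theta_s}\right].\label{kappa}
\end{align}
We may replace $w$ by $w-1$ in Eq.~(\ref{W}), since the change is a c-number.

We now exchange $e^{-iW_j}$ for $e^{-i\bar W_j}$ one period at a time, using Duhamel's formula. The difference (\ref{W}) then acts on vectors $\psi=e^{-iu\bar W_j}e^{-i\bar W_{j-1}}\cdots e^{-i\bar W_0}|0\rangle$ with $0\le u\le1$. For these vectors, Eqs.~(\ref{e4}), (\ref{e1}) and (\ref{e2}) give
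\begin{equation}
\|a(m_{j\tau})\psi\|\le\frac{g\tau}{1-e^{-\pi/Q}}\le2.1\,G,\qquad
\|[w(e^{i\theta}m_{j\tau})-1]\psi\|\le\phi_0M,\qquad M=1+4.2\,G .
\label{M}
\end{equation}
Period $j$ thus contributes at most $g\tau M\max|\kappa_j|$ to the distance. Since $|\kappa_j|\le A_{j\tau}-A_{(j+1)\tau}$, these contributions sum to at most $g\tau MA$. A final incomplete period contributes at most $2g\tau M$, by the same estimate applied to $V'-\bar V'$. With $g\tau=2\pi G/Q$, we obtain
\begin{equation}
d\left(U'(t)|0\rangle,\bar U'(t)|0\rangle\right)\le\frac{2\pi}Q\left[G^2\gamma t+GM(A+2)\right].
\label{norm}
\end{equation}

Adding twice Eq.~(\ref{step}) and twice Eq.~(\ref{norm}) gives the explicit error bound
\begin{equation}
|D(t)-\bar D(t)|\le\frac{65\,G(1+G)}{Q}\,(2+A+\gamma t).
\label{explicit}
\end{equation}
It contains $E_J$ only through $G$, so it does not require $E_J\ll\omega$. The device of Ref.~\cite{Gao} has $E_J=34\,\mu$eV, $\phi_0=1.14\times10^{-5}$ and $Q=10^6$. Taking $\omega/2\pi=30$~GHz gives $G\approx3.1$, and the error is below $8.4\times10^{-4}(2+A+\gamma t)$.

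\section{large photon numbers and long times}

The bound (\ref{explicit}) grows with $A$ and $t$. In this section we remove the first dependence and reduce the second to a logarithm. Put
\begin{equation}
\varepsilon=(1+G)^2\sqrt{\ln Q/Q}\,.
\end{equation}
We may assume $\varepsilon\le1$, because otherwise the bound to be proved is trivial.

We use van der Corput's lemma \cite{Stein}. It states that $|\int e^{ip(\theta)}d\theta|\le K/B$ on an interval where $p'$ is monotonic and $|p'|\ge B$, and that the integral is at most $K/\sqrt B$ on an interval where $|p''|\ge B$. For the phase $A_s\cos\theta_s$, with $A_s$ either decaying or held constant, a period splits into a bounded number of such intervals with $B=A_s/2$. Hence, over any part of a period,
\begin{equation}
\left|\int e^{iA_s\cos\theta_s}\,d\theta_s\right|\le KA_s^{-1/2}.
\label{vdc}
\end{equation}

First we improve the estimate of Eq.~(\ref{W}). By Eq.~(\ref{vdc}), the indefinite integral of $\kappa_j$ is at most $KA_{j\tau}^{-1/2}$. Alternatively, we can factor $e^{iA_{s'}\cos\theta}$ out of the bracket in Eq.~(\ref{kappa}). The remaining factor and its $\theta$ derivative are at most $KA_{j\tau}/Q$, so an integration by parts gives the bound $KA_{j\tau}^{1/2}/Q$.

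By Eqs.~(\ref{e1}), (\ref{e2}) and (\ref{M}), the vector $[w(e^{i\theta}m_{j\tau})-1]\psi$ is Lipschitz in $\theta$ with constant $K\phi_0M$. Another integration by parts therefore replaces $\max|\kappa_j|$ by $K\min(A_{j\tau}^{1/2}/Q,A_{j\tau}^{-1/2})$. The amplitudes $A_{j\tau}$ form a geometric sequence of ratio $e^{-\pi/Q}$, so these minima sum to at most $K\sqrt Q$. Consequently, Eqs.~(\ref{norm}) and (\ref{explicit}) remain valid with $A$ replaced by $K\sqrt Q$. In particular, for any $\alpha$,
\begin{equation}
d\left(U'(t)|0\rangle,\bar U'(t)|0\rangle\right)\le K\varepsilon,\qquad|D(t)-\bar D(t)|\le K\varepsilon\qquad(\gamma t\le10\ln Q).
\label{middle}
\end{equation}

Second, we show that the exact state hardly changes while $A_t\gg1$. Subtract the c-number $E_J\cos(\phi_c+A_s\cos\theta_s)$ from $V(s)$, and call the resulting evolution $\tilde U$. Then $\tilde U^\dagger(t)|0\rangle-|0\rangle$ is a sum of two terms, each a phase times
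\[
\frac{E_J}2\int_0^tds\,e^{\pm iA_s\cos\theta_s}\chi_\pm(s),\qquad\chi_\pm(s)=\tilde U^\dagger(s)\,[w(\pm h_s)-1]|0\rangle .
\]
We have $\|\chi_\pm\|\le\phi_0$. Consider a time window of length $\zeta/\omega$ with $\zeta\le1$. Since $\rho\le\ell$, any two times in it satisfy $\|h_s-h_{s'}\|^2\le\gamma|s-s'|+\omega^2|s-s'|^2\le2\zeta$. By Eqs.~(\ref{e1}) and (\ref{e2}), the subtracted Hamiltonian maps $[w(\pm h_s)-1]|0\rangle$ to a vector of norm at most $3g\phi_0$. Thus $\chi_\pm$ varies by at most $3\phi_0(1+G/Q)\sqrt\zeta$ within the window.

Holding $\chi_\pm$ fixed and using Eq.~(\ref{vdc}), we find that the window contributes at most
\[
K\,\frac g\omega\left[A_s^{-1/2}+(1+G/Q)\,\zeta^{3/2}\right].
\]
With $\zeta=A_s^{-1/3}$, this is at most $Kg(1+G/Q)A_s^{-1/6}$ per unit time. Summing over the windows gives
\begin{equation}
d\left(U(t)|0\rangle,|0\rangle\right)\le KG(1+G/Q)\,A_t^{-1/6}\qquad(A_t\ge1).
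\label{early}
\end{equation}

By Eqs.~(\ref{early}) and (\ref{quiet}), both the exact and the averaged states stay within $K\varepsilon$ of the vacuum as long as $A_t\ge Q^3$. We can therefore restart both evolutions when $A_t=Q^3$, and assume from now on that $A\le Q^3$. Let $t_1\ge0$ be the first time with $A_{t_1}\le1/Q$, and put $t_2=t_1+2\gamma^{-1}\ln Q$. Then $\gamma t_2\le10\ln Q$, so Eq.~(\ref{middle}) covers all $t\le t_2$.

Third, we show that the exact state hardly changes between $t_1$ and $t_2$. In the averaged model, the states at these two times are within $G/Q$ of each other, by Eq.~(\ref{quiet}). Passing to $\bar V'$ changes the square of this distance by at most $K\varepsilon^2$, by Eq.~(\ref{step}). Passing to $V'$ changes the distance by at most $K\varepsilon$, by Eq.~(\ref{middle}). Passing to $V$ again changes its square by at most $K\varepsilon^2$. Therefore
\begin{equation}
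d\left(U(t_2)|0\rangle,U(t_1)|0\rangle\right)\le K\varepsilon .
\label{window}
\end{equation}
Moreover, the later evolution almost commutes with the earlier one. For $t>t_2$, Eqs.~(\ref{corr}) and (\ref{e3}) give
\begin{equation}
\|[U(t,t_2),U(t_1)]\|\le2g^2\int_{t_2}^tds\int_0^{t_1}ds'\,e^{-\gamma(s-s')/2}\le\frac{8G^2}Q .
\label{commute}
\end{equation}

Finally, we show that $U(t,t_2)$ almost preserves the vacuum. By Duhamel's formula and Eqs.~(\ref{e1}), (\ref{e2}) and (\ref{e4}), setting $A_s=0$ for $s>t_2$ costs a distance of at most
\[
\int_{t_2}^\infty ds\,gA_s\,[1+2g(s-t_2)]\le K\varepsilon .
\]
Next we decouple the modes below $\nu_0=\omega/(2+\omega t)$, which then remain empty. Since $\rho(\nu)\le8\gamma\nu/\pi\omega^3$ for $\nu\le\omega/2$, this costs at most $gt\,(\int_0^{\nu_0}\rho\,d\nu)^{1/2}\le KGQ^{-3/2}$.

By Eq.~(\ref{compare}), we may approximate the remaining continuum by finitely many modes, with frequencies $\nu_j$ and weights $\rho_j$, and take the limit afterwards. In the Schr\"odinger picture the Hamiltonian $H_\pm=\sum_j\nu_ja_j^\dagger a_j\pm V$ is now time independent. It has a ground state $\psi_0$ of energy $E_0$. The pull-through identity \cite{BFS}
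\[
(H_\pm-E_0+\nu_j)\,a_j\psi_0=\mp[a_j,V]\psi_0
\]
gives $\|a_j\psi_0\|\le g\sqrt{\rho_j}/\nu_j$. In the continuum limit, the mean photon number of the ground state is thus at most
\[
n_0=g^2\int_{\nu_0}^\infty\frac{\rho(\nu)}{\nu^2}\,d\nu\le\frac{G^2}{Q^2}\left[4+\frac3Q\ln(2+\omega t)\right].
\]
It follows that $|\langle0|\psi_0\rangle|^2\ge1-n_0$, and hence that the vacuum survival amplitude has modulus at least $1-2n_0$. Altogether,
\begin{equation}
d\left(U(t,t_2)|0\rangle,|0\rangle\right)\le K\varepsilon+KGQ^{-3/2}\sqrt{\ln(2+\omega t)}\,.
\label{late}
\end{equation}

Equations (\ref{window}), (\ref{commute}) and (\ref{late}) justify, in this order, the replacements
\[
U(t)|0\rangle\;\to\;U(t,t_2)U(t_1)|0\rangle\;\to\;U(t_1)U(t,t_2)|0\rangle\;\to\;U(t_1)|0\rangle .
\]
So $D(t)$ stays close to $D(t_1)$, while $|\bar D(t)-\bar D(t_1)|\le2G/Q$ by Eq.~(\ref{quiet}). Using Eq.~(\ref{middle}) at $t_1$, we arrive at
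\begin{equation}
|D(t)-\bar D(t)|\le K(1+G)^2\sqrt{\frac{\ln Q}Q}+\frac{KG}{Q^{3/2}}\sqrt{\ln(2+\omega t)}
\label{uniform}
\end{equation}
for all $\alpha$, $t$, $\phi_c$ and $E_J$. The second term comes from the Ohmic tail at low frequency, and it can be absorbed into the first for $\omega t\le e^{Q^2}$. At any fixed $G$, the closed formula (\ref{closed}) is therefore exact in the limit $Q\to\infty$, uniformly in the photon number and over this range of times.

\section{saturation of decoherence induced by the Josephson nonlinearity}

We now study the coherence that remains after the field has decayed. Equation~(\ref{closed}) gives
\begin{equation}
\bar D(\infty)=e^{-|\alpha|^2}\left|\sum_{n=0}^\infty\frac{|\alpha|^{2n}}{n!}P_n\right|,\qquad P_n=\prod_{k=1}^n\left(1-\frac{i\Delta_k}{k\gamma}\right)^{-1}.
\end{equation}
The number $e^{-x/2}L_k(x)$ is a matrix element of a unitary operator, so $|\Delta_k|\le4E_J$. Hence $|P_n|$ decreases to a positive limit $P$, and $|P_n-P_{n'}|\le(4E_J/\gamma)|\ln(n/n')|$. Since the relative width of the Poisson distribution tends to zero, $\bar D(\infty)\to P$ as $|\alpha|\to\infty$.

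We can estimate $P$ by an exact sum rule. The polynomials $L_k(y)$ form an orthonormal basis for the weight $e^{-y}$, and they satisfy $(ye^{-y}L_k')'=-ke^{-y}L_k$. Let $\Phi(y)=\int_y^xe^s\,ds/s$ for $y<x$, and $\Phi(y)=0$ otherwise. Integration by parts gives $\int_0^\infty e^{-y}\Phi L_k\,dy=[1-L_k(x)]/k$ for $k\ge1$. By Parseval's identity,
\begin{equation}
\sum_{k\ge1}\frac{[1-L_k(x)]^2}{k^2}=\int e^{-y}\Phi^2dy-\Big(\int e^{-y}\Phi\,dy\Big)^2=2\int_0^x\frac{ds'}{s'}\int_0^{s'}\frac{e^s-1}s\,ds=2\sum_{j\ge1}\frac{x^j}{j^2\,j!}\,.
\label{sumrule}
\end{equation}
The last expression is at most $2xe^x$. Using $\ln(1+z)\le z$, we obtain
\begin{equation}
\lim_{|\alpha|\to\infty}\bar D(\infty)=\prod_{k=1}^\infty\left(1+\frac{\Delta_k^2}{k^2\gamma^2}\right)^{-1/2}\ge\exp\left(-4G^2\cos^2\phi_c\right).
\label{floor}
\end{equation}
The relation $L_k'=-\sum_{j<k}L_j$ gives $|\Delta_k|/k\gamma\le2G\phi_0$. The inequality therefore becomes an equality as $\phi_0\to0$ at fixed $G$, and the constant 4 is optimal.

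For small $\phi_0$ we can describe all photon numbers and times at once. Put $G_*=|E_*|\phi_0/\gamma$. We split the phase in Eq.~(\ref{FK}) as $\Theta=\mathbb E\Theta+\Theta_1+R$, where $\Theta_1$ collects the first-order Charlier terms. For $k\ge2$ we have $|J_k(a)|\le\min(a^2/8,a^{-1/3})$. With $|ds|=2\,da/\gamma a$, Eq.~(\ref{charlier}) then gives
\begin{equation}
\mathbb E|R|\le4\sqrt{e-2}\;G_*\phi_0\int_0^\infty\min\left(\frac{a^2}8,a^{-1/3}\right)\frac{da}a\le9\,G_*\phi_0 .
\end{equation}
The term $\Theta_1$ is linear in the Poisson process:
\[
\Theta_1=\int_0^{|\alpha|^2}\xi(y)\,[d\Pi(y)-dy],\qquad\xi(y)=-\frac{8E_*x}\gamma\int_{\max(a,A_t)}^A\frac{J_1(a')}{a'^2}\,da',\qquad a=2\sqrt{xy}\,.
\]
Thus $|\mathbb Ee^{-i\Theta_1}|=\exp[-\int(1-\cos\xi)\,dy]$. This lies between $e^{-\Lambda}$ and $e^{-\Lambda}+\frac1{24}\int\xi^4dy$, where $\Lambda=\frac12\int\xi^2dy$.

Since $|J_1(a)|\le\min(a/2,1)$, the ratio $|\xi|/8G_*\phi_0$ is at most $[1+\ln(2/a)]/2$ for $a\le2$ and at most $1/a$ for $a\ge2$. With $dy=a\,da/2x$, this gives $\frac1{24}\int\xi^4dy\le123\,G_*^4\phi_0^2$. For all $\alpha$ and $t$ we therefore have
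\begin{equation}
-9G_*\phi_0\le\bar D(t)-e^{-\Lambda(t)}\le9G_*\phi_0+123\,G_*^4\phi_0^2 .
\label{gauss}
\end{equation}
Exchanging the integrations in $\Lambda$ and then integrating by parts, we find
\begin{equation}
\Lambda(t)=16G_*^2\int_{A_t}^A\frac{J_1(a)\,[J_0(A_t)-J_0(a)]}{a^2}\,da=16G_*^2\int_{A_t}^\infty\frac{[J_0(A_t)-J_0(\min(a,A))]^2}{a^3}\,da .
\label{bessel}
\end{equation}
For $A\ll1$ this reduces to $G_*^2A^2[1-(1+\gamma t)e^{-\gamma t}]$, which agrees with Eq.~(\ref{disp}) at $|\delta|\ll\gamma$.

The second form in Eq.~(\ref{bessel}) identifies the worst case. Let $j_1\approx3.83$ be the first positive zero of $J_1$. The function $J_0$ decreases from its global maximum at $0$ to its global minimum at $j_1$. Its range over $[0,a]$ therefore has length $1-J_0(\min(a,j_1))$. Both arguments of $J_0$ in the integrand lie in $[0,a]$, so
\begin{equation}
\Lambda(t)\le c_*G_*^2,\qquad c_*=16\int_0^\infty\frac{[1-J_0(\min(a,j_1))]^2}{a^3}\,da\approx4.37 .
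\label{cstar}
\end{equation}
The numerical value follows from the power series of $J_0$. Equality holds for $A=j_1$ and $t=\infty$. By Eq.~(\ref{quiet}), for this amplitude $\bar D(t)$ is within $KG/Q$ of its final value once $\gamma t\ge2\ln Q$.

Combining Eqs.~(\ref{uniform}), (\ref{gauss}) and (\ref{cstar}), we reach our central result for the exact Hamiltonian (\ref{H}):
\begin{equation}
\left|\;\inf_\alpha\;\inf_{0\le\omega t\le e^{Q^2}}D(t)-e^{-c_*G_*^2}\right|\le K\left[(1+G)^2\sqrt{\frac{\ln Q}Q}+G\phi_0+G^4\phi_0^2\right].
\label{central}
\end{equation}
Thus, for $Q\to\infty$ and $\phi_0\to0$ at fixed $G$, no coherent state can reduce the coherence below $\exp(-c_*G^2\cos^2\phi_c)$. This value is reached at the photon number $|\alpha|^2=(j_1/2\phi_0)^2$.

The reason is that the qubit splitting follows $J_0(A_t)$, which is averaged away at large amplitude. Photons emitted while $A_t\gg1$ carry almost no information about the qubit. Indeed, Eq.~(\ref{early}) shows that the exact model obeys $1-D(t)\le KG^2(1+G/Q)^2A_t^{-1/3}$. Adding photons beyond $A\sim1$ therefore postpones decoherence, by a time that grows as $\gamma^{-1}\ln|\alpha|^2$, whereas Eq.~(\ref{old}) predicts an initial decay rate $\gamma|\alpha|^2$.

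As an example, take the device of Sec.~IV with $\cos\phi_c=0.1$. Equations (\ref{explicit}), (\ref{gauss}) and (\ref{cstar}) guarantee $D(t)>0.62$ for all $A\le20$ and $\gamma t\le10$. At $A=20$ and $\gamma t=10$, the dispersive formula (\ref{disp}) gives about $10^{-17}$.

\section{conclusions}

We first comment on the limits of the analysis. It concerns a freely decaying coherent field at zero temperature and a two-level qubit at the degeneracy point. Charge noise, the screening current and continuous driving are not included. Additional cavity modes or thermal photons only change the correlation function (\ref{corr}). Their effect over finite times is bounded by Eq.~(\ref{compare}), but we expect thermal photons to destroy the remaining coherence eventually. Our errors are additive, so the floor is established only where it exceeds them. The constants in Eqs.~(\ref{explicit}) and (\ref{gauss}) are explicit, whereas we have not evaluated the constant in Eq.~(\ref{uniform}).

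Within these limits, we have determined the decoherence factor of a charge qubit in a high-$Q$ cavity to all orders in the Josephson nonlinearity. The closed formula (\ref{closed}) contains the earlier results as limiting cases, and its accuracy has been proved from the microscopic Hamiltonian uniformly in the photon number. The same nonlinearity that causes the decoherence also limits it. The remaining coherence tends to a positive value at large photon number, and for small zero-point phase its worst case is fixed by the single parameter $E_J\phi_0\cos\phi_c/\hbar\gamma$.

\end{document}
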